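# A Universal MN-Algorithm for Joint Source-Channel Coding at the Shannon Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacKay–Neal (MN) coding of an uncompressed source is shown to reach the Shannon limit under belief propagation (BP), once an accumulator is placed in front of the code and the graph is spatially coupled. The encoder is linear and uses no statistics of the source. It maps $k$ bits to $m$ bits with at most $40\max(k,m)$ additions, for every source, rate, binary-input symmetric channel and gap to the limit. The decoder runs in linear time and is not given the source statistics. The guarantee holds for each individual sequence, in terms of its empirical block entropy, with exponentially small block error probability. Markov sources with an unknown transition matrix, ergodic sources and arrays of symbols are special cases.

## 1. INTRODUCTION

Reliable transmission of $k$ source bits, of entropy $H$ per bit, in $m$ uses of a channel of capacity $C$ is governed by the Shannon limit

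$$kH=mC. \tag{1}$$

The separation scheme attains (1) by compressing first, usually with a nonlinear compressor adapted to the source. A joint scheme can instead apply a fixed linear map and leave the redundancy for the receiver to exploit.

Kfir, Shpilman and Kanter [1] did this for Markov sources, using MN codes [2] and priors recomputed at every BP iteration. Their thresholds were extrapolated from simulations and fall short of (1). They suggested that better codes would nearly close the gap, and sketched how to avoid sending the transition matrix.

Later work supplies parts of a solution.

- Sparse matrices [3] and linear-size circuits [4] give universal linear encoders, without a proven efficient decoder at the limit.
- Polar codes compress a known hidden Markov source linearly and efficiently [5], with a design that depends on the source.
- Spatially coupled LDPC codes achieve capacity under BP as their degrees grow [6].
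- Kasai proved that coupled MN codes of fixed degree achieve capacity for uniform messages at rates $3/\ell$, both on binary-input memoryless symmetric (BMS) channels [7] and under symmetric Markov noise [8].
- For biased memoryless inputs, the coupled MN thresholds computed by Zahr and Liva [9] are within about 0.15 dB of the limit.

We attain the limit for all sources, with an absolute bound on the encoding cost. Cut $s\in\mathbb F_2^k$ into blocks of $b$ bits, completing the last with zeros. Let $P_s$ be the empirical law of the blocks, and put $H_b(s)=H(P_s)/b$. Throughout, $n=\max(k,m)$ and arithmetic operations have unit cost.

**Theorem 1.** *For every $\varepsilon\in(0,1)$ and $b\ge1$ there is $\kappa>0$ such that the following holds for all large $n$. There is a random linear encoder $\mathbb F_2^k\to\mathbb F_2^m$ using at most $40n$ binary additions, and a decoder using $O_{\varepsilon,b}(n)$ operations, such that on every BMS channel, each $s$ with*

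$$kH_b(s)\le mC-\varepsilon n \tag{2}$$

*is recovered exactly with probability at least $1-e^{-\kappa n}$. The encoder's distribution depends only on $k,m,\varepsilon,b$. The decoder knows the encoder and the channel, and nothing about the source.*

**Corollary 2.** *Fix $q=2^\nu$, $\varepsilon>0$ and a BMS channel. There are deterministic linear encoders using at most $40n$ additions, and linear-time decoders, whose block error probability tends to zero as $k\to\infty$ for every irreducible aperiodic Markov chain on $q$ symbols with $kH\le mC-\varepsilon n$. Neither depends on the chain. The number of BP iterations is independent of $n$, and each costs $O(n+q^2k)$ with an absolute implied constant.*

The architecture is a nonsystematic relative of accumulate-repeat-accumulate codes [10]. Recursive encoders were used to remove source bias in [11]. The coupling argument adapts the potential method of [12, 13], and inequality (15) is the source-side form of Kasai's entropy correction [8]. The main new step is Proposition 5, a single fixed-point inequality that holds at fixed degrees for every source and channel. It is proved by hand, from the accumulator bounds of Lemma 4.

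## 2. THE PRECODED MN ALGORITHM

An MN code transmits $t=B^{-1}As$, with $A$ and $B$ sparse. Gallager's entropy argument [14] shows that this form must be modified. Take an i.i.d. source of bias $p\in(0,\frac12)$ and a binary symmetric channel (BSC) with flip probability $f\in(0,\frac12)$. Put $\rho=\min(1-2p,1-2f)$, and let $\Delta$ be the mean row weight of $[A\,B]$.

A syndrome bit whose row has weight $j$ has entropy at most $1-\rho^{2j}/(2\ln2)$. The syndrome is an invertible function of the received word, so Jensen's inequality gives

$$H(s\mid\text{received word})\ge kH_2(p)-mC+\frac{m\rho^{2\Delta}}{2\ln 2},$$

where $H_2$ is the binary entropy. Bounded weights therefore leave a gap to (1). We remove it with a precoder.

We may assume $m\ge\varepsilon n$ and $C\ge\varepsilon$, since otherwise (2) is never satisfied. Fix a coupling width $w$ and a chain length $L$. Let $M$ be the least multiple of $bw$ with $N:=LM\ge n$. Each position $1,\dots,L$ carries $M/b$ source nodes, $M$ outer nodes and $M$ inner nodes. Their sockets have four types, S, V, X and U.

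- A *source node* holds $b$ bits and outputs them on $b$ sockets of type S.
- An *outer node* reads one bit on an S socket and a bit $\sigma'$ on a V socket. It outputs their sum $\sigma$ on one V socket and on 32 X sockets.
- An *inner node* reads 32 bits on X sockets and a bit $t'$ on a U socket. It outputs their sum $t$ on one U socket.

For each type and position, order the output sockets uniformly at random and cut them into $w$ equal groups. Do the same for the input sockets. Join the $j$th output group at position $i$, in order, to the $j$th input group at position $i+j$. An unjoined input reads 0. The unjoined outputs, at most $35wM$ in number, are called *terminal*.

The blocks of $s$, together with zero padding blocks, are assigned to the source nodes by a uniform permutation. A uniformly chosen set of $m'=m-\lceil\varepsilon n/4\rceil$ inner nodes transmit their bits $t$. All edges point forward, so encoding takes one pass and $33N$ additions. In matrix form,

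$$t=B^{-1}AB_0^{-1}\Pi s,$$

where $\Pi$ pads and interleaves, and $B$ and $B_0$ are bidiagonal after reordering.

The remaining $\lceil\varepsilon n/4\rceil$ channel uses carry an *auxiliary word*. We use two known results.

**(a)** There are binary linear codes of constant rate, encodable with linearly many additions and decodable in linear time from a constant fraction of errors [15]. If $C\ge\varepsilon$, then $j$-fold repetition reduces the bit error probability to at most $(1-\varepsilon)^{j/2}$. Concatenating the two gives $\delta=\delta(\varepsilon)>0$ such that $3\delta n$ bits can be sent in the remaining channel uses, with at most $n$ additions and failure probability $e^{-\Omega(n)}$.

**(b)** For every $\delta>0$ there is $\alpha>0$ such that, for large $n$, some matrix with $n$ columns of weight at most 5 and at most $\delta n$ rows allows any error of weight at most $\alpha n$ to be found from its syndrome in linear time. This is the expander decoder of [16], applied to a graph of left degree 5 that expands small sets by more than $15/4$.

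The auxiliary word has three parts, each of at most $\delta n$ bits:

- the terminal bits, which fit if $L\ge70w/\delta$;
- the syndrome (b) of $s$, padded to $n$ bits;
- a *pilot* of $\lfloor\delta n/b\rfloor$ blocks of $s$, whose indices are drawn independently and uniformly.

The whole encoder is linear and uses at most $33N+5n+n\le40n$ additions for large $n$.

## 3. DERIVING THE BLOCK PRIORS

Given a block law $P$ and incoming messages $Q_1,\dots,Q_b$, a source node sends on socket $l$ the prior

$$\Pr(X_l=\beta)\ \propto\sum_{X:\,X_l=\beta}P(X)\prod_{l'\ne l}Q_{l'}(X_{l'}). \tag{3}$$

This replaces the dynamical block prior of [1] by the exact sum-product rule within a block. Padding nodes use the point mass at zero. Any message whose normalization vanishes is set to uniform. The decoder has four steps.

1. Decode the auxiliary word. The bits on all unjoined sockets are now known.
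2. Let $\hat P$ be the empirical law of the pilot.
3. Starting from uniform messages, run $\Lambda$ parallel BP iterations, using (3) with $P=\hat P$.
4. Decide each source bit from its posterior, and correct the result using the syndrome (b).

The analysis uses the standard calculus of BMS densities [12, 17]. A *density* $x$ is the law of the revealed reliability $\theta\in[0,1]$ of a BSC with flip probability $(1-\theta)/2$. It is *perfect* if $\theta\equiv1$ and *useless* if $\theta\equiv0$. Put

$$x_j=\mathbb E\theta^{2j},\qquad Z(x)=\mathbb E\sqrt{1-\theta^2},\qquad \gamma_j=\frac1{2j(2j-1)\ln2}.$$

Then $\sum_{j\ge1}\gamma_j=1$ and $x_1^j\le x_j\le x_1$. The entropy of $x$ is $H(x)=\sum\gamma_j(1-x_j)$. Write $\circledast$ and $\boxtimes$ for the variable and check convolutions. They satisfy

$$(x\boxtimes y)_j=x_jy_j,\qquad \langle x,y\rangle:=H(x\circledast y)=\sum\gamma_j(1-x_j)(1-y_j), \tag{4}$$

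$$Z(x\circledast y)=Z(x)Z(y),\qquad Z(x)^2\le1-x_1\le H(x)\le Z(x), \tag{5}$$

$$1-(x\circledast y)_1\ge(1-x_1)(1-y_1). \tag{6}$$

For two BSCs, the left side of (6) equals the right side divided by $1-x_1y_1$. The general case follows by averaging.

"Better" and "worse" refer to the degradation order. Degradation lowers every moment. The space of densities is weakly compact, monotone sequences converge, and limits preserve the order.

Give each node a local probability model. Outer and inner nodes have independent uniform inputs. An inner node observes $t$ through $c$, the physical channel with untransmitted bits erased. A source node has law $P$ with probability $\pi$ and is otherwise known padding. Set

$$h=\pi H(P)/b,\qquad C'=1-H(c).$$

Now observe each socket through its incoming density. The *outgoing density* at a socket with bit $X$ is that of the BMS channel from a fresh uniform bit $\omega$ to the pair ($\omega+X$, all other observations). Equivalently, it describes the sum-product log-likelihood ratio multiplied by $(-1)^X$. For every density $z$,

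$$\langle\text{outgoing},z\rangle=H(X\mid\text{other observations, and one of }X\text{ through }z). \tag{7}$$

Outgoing densities are monotone in the incoming ones. They are also continuous in these and in $(P,\pi,c)$. Indeed, the right side of (7) is an average of a continuous function of $P$, $\pi$ and finitely many reliabilities, and by (4) its values for all $z$ determine the density.

For each socket type, let $\varphi(i)$ be the density sent forward by outputs at position $i$, and $\psi(i)$ the density sent backward by inputs. Both are averaged over a node's sockets of that type. Inputs and outputs at position $i$ receive, respectively,

$$\bar\varphi(i)=\frac1w\sum_{j=1}^w\varphi(i-j),\qquad \bar\psi(i)=\frac1w\sum_{j=1}^w\psi(i+j). \tag{8}$$

*Density evolution* iterates the node updates with (8). The densities are held perfect outside $[1,L]$ and start useless inside. An *uncoupled fixed point* is a solution of the update equations, without boundaries, that does not depend on $i$.

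## 4. THRESHOLD RESULTS

### 4.1 From the Chain to a Fixed Point

Consider the conditional entropy of a node's bits given all its observations. Let $F$ be the sum of these entropies for one outer node, one inner node and $1/b$ of a source node. At an uncoupled fixed point, define

$$\Phi=F-\sum_{\text{types}}\mu\,\langle\varphi,\psi\rangle,$$

where $\mu=32$ for type X and $\mu=1$ otherwise.

**Lemma 3.** *Let $K=70\max(b,35)$. There is an uncoupled fixed point with $\Phi\ge-K/w$ such that, for every $L$ and every position, the limit of density evolution is at least as good as this fixed point.*

*Proof.* Remove the right boundary, so that only the positions $i\le0$ are held perfect. This can only worsen the densities. By induction, they improve with the iteration and worsen with $i$. Take the limit of the iterations. Its limit $(\varphi^*,\psi^*)$ as $i\to\infty$ is an uncoupled fixed point, and is no better than the densities at any position.

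Let $F(i)$ be $F$ evaluated at the incoming densities (8). It vanishes for $i\le-w$ and tends to the fixed-point value $F^*$. We pass from $F(i)$ to $F(i+1)$ by changing one socket at a time.

Suppose a socket's incoming density changes from $z$ to the worse $z'$. By the chain rule and (7), the node entropy increases by $\langle o,z'\rangle-\langle o,z\rangle$, where $o$ is the current outgoing density there. By (4), this is the average over $o$ of a function with values in $[0,H(z')-H(z)]$.

By (8), the incoming densities at $i$ and $i+1$ differ by at most $1/w$ in total variation. So $o$ is within $\max(b,35)/w$ of the outgoing density at either position. Replacing $o$ by either one costs at most $(H(z')-H(z))\max(b,35)/w$. Summed over $i$, the entropy increments at a socket total at most 1. There are 70 sockets per outer node, so the total cost is at most $K/w$.

Use position $i$ for outputs and position $i+1$ for inputs. At nonpositive positions, replacing the outgoing density by the perfect one only lowers the term. Extending $\langle\cdot,\cdot\rangle$ bilinearly,

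$$F^*+\frac Kw\ge\sum_{\text{types}}\mu\sum_i\Big[\langle\varphi(i),\bar\psi(i+1)-\bar\psi(i)\rangle+\langle\psi(i+1),\bar\varphi(i+1)-\bar\varphi(i)\rangle\Big].$$

Insert (8), and shift $i$ by $j$ in the second term. All terms are nonnegative, so this is allowed. The sum over $i$ becomes

$$\frac1w\sum_{j=1}^w\sum_i\Big[\langle\varphi(i+1),\psi(i+j+1)\rangle-\langle\varphi(i),\psi(i+j)\rangle\Big]=\langle\varphi^*,\psi^*\rangle.$$

Hence $\Phi\ge-K/w$. ∎

### 4.2 The Accumulator

**Lemma 4.** *Suppose $g=z\circledast(g\boxtimes a)$. Put $u=g\boxtimes a$, $G=\langle g,a\rangle$ and $I=H(a)-G$.*

*(i) $I=\sum\gamma_jg_j(1-a_j)=\sum\gamma_jz_j(1-u_j)$.*

*(ii) The solution $g$ is unique, unless $a$ is perfect and $z$ is useless.*

*(iii) $G\le Z(z)H(a)$.*

*(iv) If $a$ is not perfect, $u_1>0$ and $0<\iota\le\min\{1/e,\,(1-Z(z))\ln2\}$, then*

$$H(a)\le\Big(\frac32+\frac{\ln(1/\iota)}{2u_1}\Big)I.$$

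*Proof.* (i) By (4), the first sum equals both $I$ and $H(u)-H(g)$. The second equals $H(u)-\langle u,z\rangle$, and $\langle u,z\rangle=H(g)$.

(ii) Iterating from the perfect and the useless density gives a best and a worst solution. Their moments are ordered. By (i), every solution satisfies

$$\sum\gamma_jg_j(1-a_j+z_ja_j)=\sum\gamma_jz_j .$$

Outside the excluded case, every bracket is positive. The two extreme solutions therefore have equal moments.

(iii) Put $\xi=1-u_1$ and $\beta=Z(z)$. By (i) and (5),

$$I\ge(1-H(z))\,\xi\ge(1-\beta)\,\xi. \tag{9}$$

Since $G=H(z\circledast u\circledast a)$, (5) also gives $G^2\le\beta^2\xi H(a)$. If $H(a)=0$ or $\beta\in\{0,1\}$, the claim is immediate. Otherwise, the ratio $\lambda=G/H(a)$ satisfies $(1-\beta)\lambda^2\le\beta^2(1-\lambda)$. This fails for $\lambda>\beta$.

(iv) Choose $p,p'\in[0,\frac12]$ with $H_2(p)=H(a)$ and $H_2(p')=H(g)$. Put $p''=p'+p(1-2p')$ and $\zeta=\sqrt{u_1}<1$. Mrs. Gerber's lemma [17, 18] states that $H(u)\ge H_2(p'')$. Also $H(u)\le H_2((1-\zeta)/2)$, because $u_j\ge u_1^j$. Thus $p'\le p''\le(1-\zeta)/2$. Concavity of $H_2$ now gives

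$$I\ge H_2(p'')-H_2(p')\ge p(1-2p')H_2'(p'')\ge\frac{pD}{\ln2}, \tag{10}$$

where

$$D=\zeta\ln\frac{1+\zeta}{1-\zeta}=\sum_{j\ge1}\frac{2u_1^j}{2j-1}.$$

Bound the concave function $p\ln(e/p)$ by its tangent at $\iota\xi\in(0,1)$:

$$H(a)\ln2\le p\ln\frac ep\le\iota\xi+p\ln\frac1{\iota\xi}.$$

By (9), $\iota\xi\le I\ln2$. Comparing power series gives $\ln(1/\xi)\le D-u_1$. Together with (10),

$$H(a)\le\Big(2+\frac{\ln(1/\iota)-u_1}{D}\Big)I.$$

The claim follows because $\ln(1/\iota)\ge1\ge u_1$ and $D\ge2u_1$. ∎

### 4.3 The Code's Threshold

At an uncoupled fixed point, write $a,g,x,r$ for the forward densities of types S, V, X, U. Write $o,\psi_V,y,\psi_U$ for the backward ones. Put

$$z=y^{\circledast32},\qquad v=x^{\boxtimes32},\qquad \tilde g=z\circledast\psi_V,\qquad \tilde r=c\circledast\psi_U.$$

The outer and inner node equations are

$$g=z\circledast(g\boxtimes a),\quad \psi_V=\tilde g\boxtimes a,\quad o=g\boxtimes\tilde g,\quad x=y^{\circledast31}\circledast(g\boxtimes a)\circledast\psi_V, \tag{11}$$

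$$r=c\circledast(r\boxtimes v),\quad \psi_U=\tilde r\boxtimes v,\quad y=r\boxtimes\tilde r\boxtimes x^{\boxtimes31}. \tag{12}$$

In particular, $\tilde g$ solves the same equation as $g$, and $\tilde r$ the same equation as $r$.

**Proposition 5.** *Assume $C'>0$, and put $\tau=\sqrt{y_1}$. Every uncoupled fixed point satisfies*

$$\Phi\le(1-\tau)^2\,(h-C'). \tag{13}$$

*Proof.* We decompose $\Phi$ and bound its source, channel and precoder parts in turn.

*Decomposition.* Conditioning first on $\sigma$ shows that the outer node has entropy $\langle g,\psi_V\rangle+G$, where $G=\langle g,a\rangle$. For the inner node, condition first on $t$ and then on the parity of its 32 X bits. Its entropy is

$$\langle r,\psi_U\rangle+\langle r,v\rangle+32H(x)-H(v).$$

Let $F_s$ be the source part of $F$. Then

$$\Phi=\big(F_s-\langle a,o\rangle\big)+G-(J-E), \tag{14}$$

where

$$J=H(v)-\langle r,v\rangle,\qquad E=32\big(H(x)-\langle x,y\rangle\big).$$

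*The source.* Let $X$ have law $P$, and let $Y_l$ observe $X_l$ through $o$. Subadditivity gives

$$F_s=\frac\pi bH(X\mid Y)\le\frac\pi b\sum_lH(X_l\mid Y)=\langle a,o\rangle.$$

The observations are independent given $X$, so $I(X_l;Y_l\mid Y_{\ne l})\le I(X;Y_l\mid Y_{<l})$. Summing over $l$ gives $H(a)-\langle a,o\rangle\le h-F_s$. Therefore

$$F_s-\langle a,o\rangle\le\min\{0,\,h-H(a)\}\le(1-\tau)^2\big(h-H(a)\big). \tag{15}$$

*The channel.* Lemma 4(ii) gives $\tilde r=r$, so $y_j=r_j^2x_j^{31}$. By Lemma 4(i),

$$J=\sum\gamma_jr_j(1-v_j)=C'-\sum\gamma_jc_jr_jv_j.$$

Since $r_jv_j\le\sqrt{y_j}\le\tau$, we get $J\ge(1-\tau)C'$. The arithmetic-geometric mean inequality gives $32x_j^{31/2}(1-x_j)\le1-x_j^{32}$. Hence

$$E=32\sum\gamma_jy_j(1-x_j)\le\sum\gamma_j\sqrt{y_j}\,r_j(1-v_j)\le\tau J.$$

It follows that

$$J-E\ge(1-\tau)^2C'. \tag{16}$$

*The precoder.* It remains to prove

$$G\le(1-\tau)^2H(a). \tag{17}$$

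This is immediate if $\tau=0$ or $a$ is perfect, so exclude both cases. By (5), $Z(z)\le(1-\tau^2)^{16}$.

If $\tau\ge1/7$, then $(1-\tau^2)^7(1+\tau)\le e^{\tau-7\tau^2}\le1$. Thus $Z(z)\le(1-\tau)^2$, and Lemma 4(iii) gives (17).

Now let $0<\tau<1/7$, and put $u=g\boxtimes a$. We first show that

$$u_1\ge2\sqrt{\tau/3}. \tag{18}$$

Suppose not. Then $u_1<0.44$. Lemma 4(ii) gives $\psi_V=u$, so (6) and (11) yield

$$1-x_1\ge(1-\tau^2)^{31}(1-u_1)^2.$$

Since $(48/49)^{31}>0.52$ and $0.52\cdot0.56^2>0.16$, we have $x_1<0.84$. The same inequality gives

$$x_1\le31\tau^2+2u_1\le(31\tau^{3/2}+2.31)\sqrt\tau.$$

Use the first bound when $\sqrt\tau\ge0.28$ and the second otherwise. In both cases $x_1\le3\sqrt\tau$. Since $0.84^{27}<0.01$,

$$x_1^{31}\le(3\sqrt\tau)^4\cdot0.84^{27}<\tau^2.$$

But (12) gives $\tau^2=y_1\le x_1^{31}$. This contradiction proves (18).

Next, $1-Z(z)\ge16\tau^2-120\tau^4\ge13\tau^2$, and $13\ln2>9$. So Lemma 4(iv) applies with $\iota=9\tau^2<1/e$. The inequality $\ln(1/\lambda)\le(1-\lambda)/\sqrt\lambda$ holds on $(0,1]$. Taking $\lambda=3\tau$ and using (18),

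$$\frac32+\frac{\ln(1/(3\tau))}{u_1}\le\frac32+\frac{1-3\tau}{2\tau}=\frac1{2\tau}.$$

Thus $H(a)-G\ge2\tau H(a)$, which implies (17).

Substituting (15), (16) and (17) into (14) proves (13). ∎

Suppose now that $C'-h\ge\varepsilon/2$. By (13), the fixed point of Lemma 3 has $(1-\tau)^2\le2K/(\varepsilon w)$. By (5) and (11),

$$H(o)\le2H(z)\le2(1-\tau^2)^{16}\le8(1-\tau)^2\le\frac{16K}{\varepsilon w}. \tag{19}$$

In the limit of density evolution, the messages entering the source nodes at every position have entropy at most this value.

## 5. CODING WITHOUT SIDE INFORMATION

*Proof of Theorem 1.* Take $\delta$ and $\alpha$ from Section 2. Choose $w>128K/(\alpha\varepsilon)$, and then $L\ge70w/\delta$.

*Number of iterations.* The triples $(P,\pi,c)$ with $C'-h\ge\varepsilon/2$ form a compact set. For each $\Lambda$, consider the triples for which, after $\Lambda$ iterations, the density entering source nodes has entropy below $\alpha/8$ at all $L$ positions. These sets are relatively open and increase with $\Lambda$. By (19), they cover the compact set. So one value of $\Lambda$ serves all triples. Fix it. The decoder then runs in linear time.

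*The learned prior.* Let $s$ satisfy (2). In the actual graph, $\pi=b\lceil k/b\rceil/N$ and $C'=m'C/N$. With $P=P_s$, we therefore have $C'-h\ge2\varepsilon/3$ for large $n$.

Choose $\eta>0$ so small that changing $P$ by $\eta$ in total variation preserves $C'-h\ge\varepsilon/2$. Require also that $\eta$ times the maximal number of nodes in a computation tree for one decision is at most $\alpha/8$. By Hoeffding's inequality, $\hat P$ is within $\eta$ of $P_s$ except with probability $e^{-\Omega(n)}$. Condition on such a $\hat P$, which is independent of the graph and the noise. We analyze BP with the correct auxiliary word, and add that word's failure probability at the end.

*Expected number of errors.* Multiply every log-likelihood ratio by the sign of the true bit on its edge. The outer and inner nodes impose linear constraints, and the channel is symmetric. The normalized messages therefore depend only on the local graph, the source blocks in it, and the normalized channel noise. They do not otherwise depend on the codeword.

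As in the usual justification of density evolution [17], the computation tree of a random source bit is cycle-free with probability $1-O(1/n)$. Its offsets, socket indices, blocks, padding labels and puncturing labels are sampled without replacement. Their joint law is within $O(1/n)$ of independent sampling, with block law $P_s$. These estimates are uniform in $s$ and in the channel.

Replacing the block law $P_s$ by $\hat P$ changes the error probability by at most $\alpha/8$, by the choice of $\eta$. The decoder is then matched to the source, and density evolution describes it exactly. Its error probability, with ties counted as errors, is at most the posterior entropy, which is below $\alpha/8$. The expected number of errors is thus at most $(\alpha/4+o(1))N\le\alpha n/2$.

*Concentration.* The number of errors is a function of independent uniform permutations and independent noise variables, of total size $O(n)$. By the locality of the normalized messages, one transposition or one change of a noise variable alters it by a bounded amount. The Azuma–Hoeffding inequality shows that it exceeds $\alpha n$ with probability $e^{-\Omega(n)}$. Step 4 of the decoder corrects any $\alpha n$ errors. Adding the three failure probabilities completes the proof. ∎

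*Proof of Corollary 2.* Use blocks of $j=\lceil4/\varepsilon\rceil+1$ symbols, so that $b=\nu j$, and apply the construction with $\varepsilon/2$. For a Markov source, $P_s$ converges in probability to the stationary block law. That law has entropy at most $bH+\nu$. Hence (2), with $\varepsilon/2$, holds with probability tending to one.

The preceding proof used only that $\hat P$ is within $\eta$ of $P_s$ and independent of the graph and the noise. We may therefore take $\hat P$ to be the Markov block law fitted to the pilot, using its first-symbol and transition frequencies. Then (3) is computed by the forward-backward algorithm, in $O(q^2)$ operations per symbol.

Call $s$ *regular* if it satisfies (2) with $\varepsilon/2$, and $P_s$ is within $\eta/(4j)$ of the block law of some stationary chain. If the pilot's empirical law is within $d$ of such a law, coupling the symbols one at a time shows that the fitted law is within $(2j-1)d$ of it. So for regular $s$, the fit is within $\eta$ of $P_s$ except with probability $e^{-\Omega(n)}$, and the error bound of Theorem 1 holds.

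Sequences with the same first symbol and transition counts are equiprobable under every chain. There are at most $q(k+1)^{q^2}$ such classes. In each class, average the error probability over its sequences, counting only regular ones as errors, and sum these averages. The sum has expectation $e^{-\Omega(n)}$ over the encoder. Fix an encoder for which it is at most its expectation. Under any admissible chain, the error probability is then at most $e^{-\Omega(n)}+\Pr(s\text{ is not regular})$, which tends to zero. ∎

For irreducible aperiodic chains with the entropies studied in [1], the asymptotic thresholds become the Shannon values listed there.

| Channel and rate | $q$ | $H$ | Extrapolated in [1] | Corollary 2, $\varepsilon\to0$ |
|---|---|---|---|---|
| BSC, 1/3 | 4 | 0.49 | $f=0.244$ | $f=0.266$ |
| BSC, 1/3 | 8 | 0.471 | $f=0.243$ | $f=0.271$ |
| BSC, 1/3 | 16 | 0.49 | $f=0.236$ | $f=0.266$ |
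| Gaussian, 1/4 | 8 | 0.5 | $\sigma=2.17$ | $\sigma=2.298$ |

## 6. CONCLUDING REMARKS

Theorem 1 also covers every stationary ergodic binary source on $\mathbb Z^d$. Tile the array by cubes of side $\beta$, and use the cubes as blocks. Cut each cube into smaller cubes of side $a$, at each of the $a^d$ offsets. Subadditivity and concavity of entropy give

$$H_b(s)\le H(Q)/a^d+2da/\beta,$$

where $Q$ is the empirical law of the windows of side $a$ lying inside tiles. By the ergodic theorem, $Q$ is eventually within $O(da/\beta)$ of the stationary law. Taking $a$ and then $\beta$ large makes $\limsup H_b(s)\le H+\varepsilon$ almost surely. Here the required block size depends on the source, but the bound of $40n$ additions does not.

The results are asymptotic, and the constant 40 has not been optimized. The number of iterations comes from a compactness argument, so the decoder's dependence on $\varepsilon$ is not explicit. For known sources, polar codes give polynomial bounds on the block length [5], and we do not match those bounds.
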